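\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\allowdisplaybreaks

\begin{document}

\title[Critically coupled condensates in general traps]
{Existence thresholds for critically coupled attractive Bose--Einstein
condensates in general traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

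\begin{abstract}
We consider two-component attractive Bose--Einstein condensates in $\R^2$ at
the critical interspecies coupling, in traps without a common minimum point.
For arbitrary continuous traps, ground states exist above a critical trap
strength and do not exist below it. We give a necessary and sufficient
condition on the traps for this threshold to be positive. Yu and Tang found
such a threshold for two displaced harmonic traps of equal frequency. In their
setting we compute the critical distance exactly and identify all ground
states when one intraspecies coupling is nearly critical, and we show that the
formula fails for weak couplings. We also prove that a ground state exists at
the threshold whenever the ratio of the two harmonic trap constants lies in
$[2/3,3/2]$, and that this can fail for every ratio larger than $3$.
\end{abstract}
\maketitle

\section{Introduction and main results}

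This paper concerns the Gross--Pitaevskii system
\[
\left\{
\begin{aligned}
-\Delta u_1+V_1(x)u_1&=\mu u_1+a_1u_1^3+\beta u_2^2u_1,\\
-\Delta u_2+V_2(x)u_2&=\mu u_2+a_2u_2^3+\beta u_1^2u_2
\end{aligned}
\right.\qquad\text{in }\R^2,
\]
which models a mixture of two condensates held in traps $V_1,V_2\ge0$. The
constants $a_1,a_2>0$ and $\beta>0$ measure the attraction within and between
the species. For $U=(u_1,u_2)$ put
\[
\Fcal(U):=\int\Big(|\nabla U|^2-\frac{a_1}2u_1^4-\frac{a_2}2u_2^4
-\beta u_1^2u_2^2\Big),\qquad
\Pcal(U):=\int(V_1u_1^2+V_2u_2^2),
\]
where integrals are over $\R^2$. A ground state is a minimizer of
$\Fcal+\Pcal$ on
\[
\Mcal:=\{U\in H^1(\R^2;\R^2):\ \|U\|_2=1,\ \Pcal(U)<\infty\},
\]
see \cite[Proposition A.1]{GLWZ}. Let $Q$ be the positive radial $H^1$
solution of $-\Delta Q+Q=Q^3$, which is unique \cite{Kwong}. Set
$a^*:=\|Q\|_2^2$, $q:=Q/\sqrt{a^*}$ and $\vartheta:=\int|x|^2q^2$. For
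$a_1,a_2\in(0,a^*)$ we write
\[
s_i:=\sqrt{a^*-a_i},\qquad S:=s_1+s_2,\qquad \gamma:=\frac{s_2}{S},\qquad
c_\gamma:=\gamma(1-\gamma)=\frac{s_1s_2}{S^2}.
\]

Ground states exist for $\beta<\beta^*:=a^*+s_1s_2$ and do not exist for
$\beta>\beta^*$ \cite{BaoCai,GLWZ}. From now on $\beta=\beta^*$. Guo, Li, Wei
and Zeng \cite[Theorem 1.2]{GLWZ} showed that there is then no ground state if
the traps have a common minimum point. We therefore assume that
\begin{equation}\label{V}
V_i\in C(\R^2),\quad \min V_i=0,\quad \lim_{|x|\to\infty}V_i(x)=\infty,
\quad V_1+V_2>0\ \text{in }\R^2,
\end{equation}
and we set
\[
W:=\gamma V_1+(1-\gamma)V_2,\qquad m:=\min W>0,\qquad Z:=\{W=m\}.
\]
For H\"older continuous traps it is also proved in \cite{GLWZ} that a ground
state exists if $\inf_\Mcal(\Fcal+\Pcal)<m$, and the authors expect the general
answer to depend on the shapes of the traps. Yu and Tang \cite{YT} treated
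$V_1=|x|^2$, $V_2=|x-de_1|^2$, where $e_1=(1,0)$. They found
$d_c\in(0,\infty)$, defined by a variational problem, such that a ground state
exists if and only if $d\ge d_c$. For the related problem with two separate
mass constraints, see \cite{GZZ,PZZZ}.

We address three questions. Which traps have a positive threshold? What is the
value of $d_c$? Is there always a ground state at the threshold?

We introduce a trap strength $t>0$ and, following \cite{YT}, a quotient:
\[
I(t):=\inf_{\Mcal}(\Fcal+t\Pcal),\qquad
\Lambda_*:=\sup_{U\in\Mcal,\ \Pcal(U)<m}\frac{m-\Pcal(U)}{\Fcal(U)}
\in(0,\infty].
\]
We compare $\Lambda_*$ with a number $\Lambda_0$ that is computed from the
traps by solving a linear equation. Let
\[
L_\perp:=-\Delta+1-\kappa Q^2,\qquad \kappa:=1-\frac{2s_1s_2}{a^*},\qquad
J:=\langle q,L_\perp^{-1}q\rangle.
\]
The operator $L_\perp$ is positive definite (Lemma \ref{lem:L}). Choose $R$
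with $Z\subset\{|x|<R\}$, and truncate the traps by
$\bar V_i:=\min\{V_i,M\}$, where
$M:=c_\gamma^{-1}\max_{|x|\le7R}(V_1+V_2)$. Put
\[
w:=\gamma\bar V_1+(1-\gamma)\bar V_2-m,\qquad G:=\bar V_1-\bar V_2,
\]
and
\[
A(\eps,y):=\int w(y+\eps x)q^2,\qquad
B(\eps,y):=\big\langle G(y+\eps\,\cdot)q,\,
L_\perp^{-1}\big(G(y+\eps\,\cdot)q\big)\big\rangle.
\]
Then
\begin{equation}\label{L0}
\Lambda_0:=\limsup_{\eps\to0}\ \sup_{y\in\R^2}\
\frac{c_\gamma\,\eps^2B(\eps,y)}{A(\eps,y)}\in[0,\infty].
\end{equation}
By Proposition \ref{prop:level}, this number does not depend on $R$.

\begin{theorem}\label{thm:general}
Let $a_1,a_2\in(0,a^*)$, assume \eqref{V}, and set
$t_c:=1/\Lambda_*\in[0,\infty)$.
\begin{enumerate}
\item[$(i)$] If $t>t_c$, then $I(t)<tm$ and $I(t)$ is attained. If
$0<t\le t_c$, then $I(t)=tm$, and $I(t)$ is attained if and only if $t=t_c$
and $\Lambda_*$ is attained.
\item[$(ii)$] We have $\Lambda_*\ge\Lambda_0$. If $\Lambda_*>\Lambda_0$, then
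$\Lambda_*$ is finite and attained.
\end{enumerate}
In particular, $t_c>0$ if and only if $\Lambda_0<\infty$. In that case either
$I(t_c)$ is attained or $t_c=1/\Lambda_0$.
\end{theorem}

\begin{corollary}\label{cor}
Assume \eqref{V}.
\begin{enumerate}
\item[$(i)$] If $\Delta W\ge k>0$ near $Z$ in the sense of distributions,
then $t_c>0$.
\item[$(ii)$] If $W$ is $C^2$ near $Z$, and $\Delta W$ and $V_1-V_2$ have no
common zero on $Z$, then
\begin{equation}\label{L0C2}
\Lambda_0=\frac{4c_\gamma J}{\vartheta}\,\sup_{Z}\frac{(V_1-V_2)^2}{\Delta W}.
\end{equation}
Hence $t_c>0$ if and only if $\Delta W>0$ on $Z$.
\end{enumerate}
\end{corollary}

\begin{remark}\label{rem:scaling}
Let $V_1=P_1(x)$ and $V_2=P_2(x-de_1)$, with $P_1,P_2$ homogeneous of degree
$p>0$. After a dilation, the energy $\Fcal+\Pcal$ at distance $d$ becomes
$d^{-2}(\Fcal+d^{p+2}\Pcal)$ at distance $1$. So the separation threshold is
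$d_c=t_c^{1/(p+2)}$, with $t_c$ computed at distance $1$. Corollary
\ref{cor}-$(i)$ gives $0<d_c<\infty$ for any two positive definite quadratic
forms, and for $P_1=P_2=|x|^p$ with any $p>0$. The case $P_1=P_2=|x|^2$ is
\cite[Theorem 1.1]{YT}.

The threshold can also vanish. For $V_1=2\gamma^{-1}(1-\gamma)|x|^2$ and
$V_2=(|x|^2-1)^2$ we have $W=(1-\gamma)(1+|x|^4)$. By Corollary
\ref{cor}-$(ii)$, ground states then exist for every $t>0$.
\end{remark}

We turn to the value of $d_c$ for the traps of \cite{YT}. Let $e_*(d)$ be the
infimum of $\Fcal+\Pcal$ for these traps, and let
\[
e_0(a):=\inf_{\|f\|_2=1}\int\Big(|\nabla f|^2+|x|^2f^2-\frac a2f^4\Big)
\]
be the energy of a single condensate. By symmetry we may take $a_1\ge a_2$.

\begin{theorem}\label{thm:exact}
Let $V_1=|x|^2$, $V_2=|x-de_1|^2$ and $0<a_2\le a_1<a^*$, and put
$d_0:=\sqrt{e_0(a_1)/c_\gamma}$. There is an absolute constant $\delta>0$
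with the following properties.
\begin{enumerate}
\item[$(i)$] If $a_1>a^*-\delta$, then, whatever the value of $a_2$,
\[
d_c=d_0\qquad\text{and}\qquad
e_*(d)=\min\{c_\gamma d^2,\,e_0(a_1)\}\quad\text{for all }d>0.
\]
For $d\ge d_c$ the ground states are exactly the pairs $(f,0)$ with $f$ a
minimizer of $e_0(a_1)$, together with the pairs $(0,f(\cdot-de_1))$ if
$a_1=a_2$.
\item[$(ii)$] If $a_1<\delta$, then $d_c<d_0$, and for $d_c\le d\le d_0$ both
components of every ground state are nonzero.
\end{enumerate}
\end{theorem}

For couplings below $\beta^*$ and traps with a common minimum, ground states
with a vanishing component were found in \cite{GLWZ2}.

Our last result extends \cite[Theorem 1.2]{YT}, the existence of a ground
state at $d=d_c$, to unequal frequencies. It also shows that this property
does not hold for all harmonic traps.

\begin{theorem}\label{thm:endpoint}
Let $V_1=\omega_1|x|^2$ and $V_2=\omega_2|x-de_1|^2$ with
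$\omega_1,\omega_2>0$, and put $\bar\omega:=\gamma\omega_1+(1-\gamma)\omega_2$.
\begin{enumerate}
\item[$(i)$] If $2/3\le\omega_1/\omega_2\le3/2$, then a ground state exists at
$d=d_c$ for all $a_1,a_2\in(0,a^*)$.
\item[$(ii)$] Fix $\omega_1\le\omega_2$ and $\gamma\in(0,1)$, and let $S$ be
sufficiently small. If
\begin{equation}\label{cond}
\bar\omega^2>3\omega_1\omega_2\qquad\text{and}\qquad
\omega_1^{1/2}\big[(1-\gamma)^2\omega_2-\gamma^2\omega_1\big]
>\gamma\,\bar\omega^{3/2},
\end{equation}
then there is no ground state at $d=d_c$, and
\begin{equation}\label{dc}
d_c^4=\frac{\vartheta\,\bar\omega^5}
{c_\gamma J\,\omega_1^2\omega_2^2\big[(1-\gamma)^2\omega_2-\gamma^2\omega_1\big]^2}.
\end{equation}
If one of the inequalities in \eqref{cond} is strictly reversed, then a ground
state exists at $d=d_c$.
\end{enumerate}
\end{theorem}

Condition \eqref{cond} holds for all small $\gamma$ as soon as
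$\omega_2>3\omega_1$. A concrete example is $\omega_2=6\omega_1$,
$\gamma=1/5$.

\begin{remark}
The quotient $\Lambda_*$, the operator $L_\perp$ and the reduction behind
Theorem \ref{thm:general}-$(i)$ are taken from \cite{YT}. For the traps
considered there, the value \eqref{L0C2} appears as an upper bound for the
quotient along concentrating maximizing sequences. Recovering compactness by
comparison with a concentration level goes back to Brezis and Nirenberg
\cite{BN}. The use of the scalar Gagliardo--Nirenberg inequality on each
component appears in \cite{BaoCai,GZZ,PZZZ}. The new ingredients here are the
exact concentration level for nonsmooth and degenerate traps, a stability
estimate that is uniform as $S\to0$, and the reduction in Section
\ref{sec:exact} to the one-component energy.

Two points remain open. We do not find the exact set of $(a_1,a_2)$ on which
$d_c=d_0$. Outside the range of Theorem \ref{thm:endpoint}-$(i)$, we decide
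whether the harmonic threshold is attained only for small $S$ and away from
the equality cases of \eqref{cond}.
\end{remark}

Section \ref{sec:prelim} collects some basic inequalities, and Section
\ref{sec:stab} contains the stability estimate. Theorem \ref{thm:general} and
Corollary \ref{cor} are proved in Section \ref{sec:aux}. Sections
\ref{sec:exact} and \ref{sec:end} give the proofs of Theorems \ref{thm:exact}
and \ref{thm:endpoint}.

\section{Preliminaries}\label{sec:prelim}

We have $\|q\|_2=\|\nabla q\|_2=1$ and $\|q\|_4^4=2/a^*$. The standard
asymptotics of $Q$ (see \cite{GNN}) give
\begin{equation}\label{tail}
ce^{-2L}\le\int_{|x|>L}q^2\le\int_{|x|>L}(q^2+|\nabla q|^2)\le Ce^{-2L},
\qquad L\ge0.
\end{equation}
The sharp Gagliardo--Nirenberg inequality \cite{Weinstein} is
\begin{equation}\label{GN}
\frac{a^*}2\|f\|_4^4\le\|\nabla f\|_2^2\,\|f\|_2^2.
\end{equation}
It also holds for vector functions $U$, since $|\nabla|U||\le|\nabla U|$. For
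scalar or vector $f$, put
\[
D_a(f):=\|\nabla f\|_2^2-\frac a2\|f\|_4^4,\qquad D:=D_{a^*}.
\]
As in \cite{GLWZ},
\begin{equation}\label{Fdec}
\Fcal(U)=D(U)+\tfrac12\|g_U\|_2^2,\qquad g_U:=s_1u_1^2-s_2u_2^2,
\end{equation}
and both terms are nonnegative when $\|U\|_2=1$. Replacing $u_i$ by $|u_i|$
changes none of our functionals. We write $U\ge0$ if $u_1,u_2\ge0$, and we set
\[
q_{\eps,y}:=\eps^{-1}q\Big(\frac{\cdot-y}\eps\Big),\qquad
\nu_\theta:=(\sqrt\theta,\sqrt{1-\theta}),\qquad
\nu_\theta^\perp:=(\sqrt{1-\theta},-\sqrt\theta).
\]
If $U=\nu_\theta v+\nu_\theta^\perp\zeta$, then
\begin{equation}\label{g}
g_U=S(\theta-\gamma)v^2+2S\sqrt{\theta(1-\theta)}\,v\zeta
+\big(s_1(1-\theta)-s_2\theta\big)\zeta^2.
\end{equation}

The operator $L_-:=-\Delta+1-Q^2$ has the positive eigenfunction $q$ with
eigenvalue $0$, and its essential spectrum is $[1,\infty)$. Hence $L_-\ge0$,
and $L_-\ge c>0$ on $\{q\}^\perp$. Note that $L_\perp=L_-+2s_1s_2q^2$. We write
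$\Qcal(\zeta):=\langle L_\perp\zeta,\zeta\rangle$, so that
\begin{equation}\label{CS}
\langle f,\zeta\rangle^2\le\langle f,L_\perp^{-1}f\rangle\,\Qcal(\zeta).
\end{equation}
The upper bounds for $J$ in the next lemma are from \cite[Section 6]{YT}.

\begin{lemma}\label{lem:L}
We have $\Qcal(\zeta)\ge(1-|\kappa|)\|\zeta\|_{H^1}^2$ with $|\kappa|<1$. The
number $j:=4s_1s_2J/a^*$ satisfies
\[
1\le j\le(1-s_1s_2/a^*)^{-1}\qquad\text{and}\qquad j<4.
\]
\end{lemma}

\begin{proof}
H\"older's inequality and \eqref{GN} give
$\int Q^2\zeta^2\le2\|\zeta\|_2\|\nabla\zeta\|_2$. This proves the first claim
and also $\Qcal(\zeta)\ge(1-\kappa^2)\|\zeta\|_2^2$. Thus
$J\le(1-\kappa^2)^{-1}$, which is the bound $j\le(1-s_1s_2/a^*)^{-1}$. It gives
$j<2$ if $\kappa>0$. If $\kappa\le0$, then $J\le1$ and so $j<4$. Finally,
\eqref{CS} with $f=\zeta=q$ and $\Qcal(q)=4s_1s_2/a^*$ gives $j\ge1$.
\end{proof}

We use the following known estimate of Bianchi--Egnell type \cite{BE}. The
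quadratic stability of \eqref{GN} is due to Carlen, Frank and Lieb \cite{CFL}.
In the present normalization it is \cite[Proposition 3.1]{YT} applied to
$\nu_\gamma f$ for one fixed pair $(a_1,a_2)$; the estimate is trivial when
$D(f)$ is not small.

\begin{lemma}\label{lem:scalar}
There is an absolute constant $C$ such that
$\inf_y\|f-q(\cdot-y)\|_{H^1}^2\le CD(f)$ for all $f\ge0$ with
$\|f\|_2=\|\nabla f\|_2=1$.
\end{lemma}

The next inequality is elementary.

\begin{lemma}\label{lem:gap}
Let $f_1,f_2\ge0$, $\|f_i\|_2=1$ and $K_i:=\|\nabla f_i\|_2^2$. Then
\[
\|\nabla(f_1-f_2)\|_2^2+(K_1+K_2)\|f_1-f_2\|_2^2
\le8D(f_1)+8D(f_2)+3a^*\|f_1^2-f_2^2\|_2^2.
\]
\end{lemma}

\begin{proof}
Put $v=(f_1+f_2)/2$, $\zeta=(f_1-f_2)/2$ and $n=\|\zeta\|_2^2\le1/2$. Then
$\|v\|_2^2=1-n$, $f_1^2-f_2^2=4v\zeta$ and
$f_1^4+f_2^4=2(v^4+6v^2\zeta^2+\zeta^4)$. Applying \eqref{GN} to $v$ and to
$\zeta$, we get
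\[
\frac{D(f_1)+D(f_2)}2+\frac{3a^*}{16}\|f_1^2-f_2^2\|_2^2
=D(v)+D(\zeta)\ge n\|\nabla v\|_2^2+(1-n)\|\nabla\zeta\|_2^2.
\]
The right side is at least $\frac12\|\nabla\zeta\|_2^2$, and it is also at
least $\frac n2(K_1+K_2)$. Add these two bounds and multiply by $8$.
\end{proof}

\section{A uniform stability estimate}\label{sec:stab}

The constants in the following result do not depend on $S$. This will be
essential in Section \ref{sec:end}.

\begin{proposition}\label{prop:stab}
Let $U\ge0$, $\|U\|_2=\|\nabla U\|_2=1$ and $F:=\Fcal(U)$. After a
translation of $U$, there are $\theta\in[0,1]$ and $\eta,\zeta\in H^1$ with
\begin{equation}\label{dec}
U=\nu_\theta(q+\eta)+\nu_\theta^\perp\zeta,\qquad\langle q,\zeta\rangle=0,
\end{equation}
such that, for $\tau:=\theta-\gamma$ and
$\xi:=\zeta+\frac{\tau}{2\sqrt{c_\gamma}}\,q$,
\begin{align}
\|\eta\|_{H^1}+\|\zeta\|_{H^1}+S|\tau|&\le C\sqrt F,\label{st1}\\
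\|g_U-2S\sqrt{c_\gamma}\,q\xi\|_{L^1\cap L^2}&\le CF,\label{st2}\\
\Qcal(\xi)&\le F+CF^{3/2}.\label{st3}
\end{align}
The constant $C$ depends only on $\gamma$.
\end{proposition}

\begin{proof}
Note that $0\le D(U)\le F\le1$. For any translate of $U$, let $\nu_\theta$ be
the direction of the nonzero vector $\int Uq$. This defines \eqref{dec}. Put
$\rho:=\|U-\nu_\theta q\|_{H^1}\le2\sqrt2$.

\medskip\noindent\textbf{Step 1: $\rho\le C\sqrt{D(U)}$ for a suitable translate.}

We may assume that $D(U)$ is small. Write $u_i=\sqrt{\theta_i}f_i$ with
$\|f_i\|_2=1$. Say $\theta_1\ge1/2$, and take $f_2=f_1$ if $\theta_2=0$. Then
\[
D(U)=\theta_1D(f_1)+\theta_2D(f_2)
+\frac{a^*}2\theta_1\theta_2\|f_1^2-f_2^2\|_2^2.
\]
Since $K_1+K_2\ge1$, Lemma \ref{lem:gap} gives
$\theta_1\theta_2\|f_1-f_2\|_{H^1}^2\le8D(U)$. Hence
\[
\|U-\nu_{\theta_1}f_1\|_{H^1}^2=\theta_2\|f_1-f_2\|_{H^1}^2\le16D(U).
\]
In particular $|\|\nabla f_1\|_2-1|\le4\sqrt{D(U)}$. Also $D(f_1)\le2D(U)$.
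Apply Lemma \ref{lem:scalar} to the dilate of $f_1$ whose gradient has norm
$1$, and use $\|q_{\eps,y}-q_{1,y}\|_{H^1}\le C|\eps-1|$ for $\eps$ near $1$.
After a translation this gives
$\|U-\nu_{\theta_1}q\|_{H^1}\le C\sqrt{D(U)}$. So $\int Uq$, and therefore
$\nu_\theta$, lies within $C\sqrt{D(U)}$ of $\nu_{\theta_1}$. The claim
follows.

\medskip\noindent\textbf{Step 2: proof of \eqref{st1} and \eqref{st2}.}

Let $v=q+\eta$. By \eqref{g} and Sobolev's inequality,
$\|g_U-S\tau q^2\|_2\le C\rho$. Since $\|g_U\|_2^2\le2F$, we obtain
\eqref{st1}. Next,
$2S\sqrt{c_\gamma}\,q\xi=S\tau q^2+2S\sqrt{c_\gamma}\,q\zeta$ and
$|\sqrt{\theta(1-\theta)}-\sqrt{c_\gamma}|\le|\tau|/\sqrt{c_\gamma}$. By
\eqref{g}, the left side of \eqref{st2} is thus at most
$C(S|\tau|\rho+\rho^2)\le CF$.

\medskip\noindent\textbf{Step 3: proof of \eqref{st3}.}

By \eqref{GN},
$D(v)\ge\|\nabla v\|_2^2(1-\|v\|_2^2)=(1-\|\nabla\zeta\|_2^2)\|\zeta\|_2^2$.
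Therefore
\[
D(U)=D(v)+\|\nabla\zeta\|_2^2-a^*\!\int v^2\zeta^2-\frac{a^*}2\int\zeta^4
\ge\langle L_-\zeta,\zeta\rangle-C\rho^3.
\]
Here $\langle L_-\zeta,\zeta\rangle=\langle L_-\xi,\xi\rangle$, because
$L_-q=0$. By \eqref{st2},
$2s_1s_2\|q\xi\|_2^2\le\frac12\|g_U\|_2^2+CF^{3/2}$. Adding the two estimates
and using \eqref{Fdec} gives \eqref{st3}.
\end{proof}

After a dilation, the proposition shows that $U=\nu_\gamma q_{\eps,y}$ whenever
$0\le U\in\Mcal$ and $\Fcal(U)=0$. In that case
$\Pcal(U)=\int Wq_{\eps,y}^2>m$. Hence
\begin{equation}\label{Fpos}
U\in\Mcal,\quad\Pcal(U)\le m\quad\Longrightarrow\quad\Fcal(U)>0.
\end{equation}

\section{The concentration level and proof of Theorem \ref{thm:general}}
\label{sec:aux}

In this section constants may depend on $a_i$, $V_i$ and $R$. The functions
$w$ and $G$ are bounded and continuous, and $\bar V_i=V_i$ for $|x|\le7R$.
Since $\min\{\gamma,1-\gamma\}M>m$, the function $w$ is nonnegative, vanishes
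exactly on $Z$, and is a positive constant near infinity. From
$\bar V_1=m+w+(1-\gamma)G$ and $\bar V_2=m+w-\gamma G$ we get
\begin{equation}\label{Pdec}
\Pcal(U)-m\ge\int w|U|^2+\frac1S\int Gg_U,\qquad U\in\Mcal,
\end{equation}
with equality if $U$ is supported in $\{|x|\le7R\}$. Given $\eps_n$ and $y_n$,
we abbreviate $w_n=w(y_n+\eps_n\cdot)$, $G_n=G(y_n+\eps_n\cdot)$,
$A_n=A(\eps_n,y_n)>0$ and $B_n=B(\eps_n,y_n)\le C$.

Call $\{U_n\}\subset\Mcal$ \emph{concentrating} if $\|\nabla U_n\|_2\to\infty$,
$\Fcal(U_n)$ is bounded and $\Pcal(U_n)<m$.

\begin{proposition}\label{prop:level}
Every concentrating sequence satisfies $\Pcal(U_n)\to m$ and
\[
\limsup_{n\to\infty}\frac{m-\Pcal(U_n)}{\Fcal(U_n)}\le\Lambda_0.
\]
If $\Lambda_0>0$, there is a concentrating sequence along which this quotient
tends to $\Lambda_0$.
\end{proposition}

\begin{proof}
\textbf{Step 1: the upper bound.}

Assume $U_n\ge0$. Put $\eps_n=\|\nabla U_n\|_2^{-1}$ and
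$F_n=\eps_n^2\Fcal(U_n)\to0$. Choose $y_n$ so that
$\eps_nU_n(y_n+\eps_n\cdot)$ has the form \eqref{dec}, with functions $\eta_n$
and $\xi_n$ as in Proposition \ref{prop:stab}. Fix $\sigma\in(0,1)$ and use
$(q+\eta_n)^2\ge(1-\sigma)q^2-\sigma^{-1}\eta_n^2$. By \eqref{Pdec},
\eqref{st1} and \eqref{st2},
\[
m-\Pcal(U_n)\le-(1-\sigma)A_n
+2\sqrt{c_\gamma}\,|\langle G_nq,\xi_n\rangle|+C_\sigma F_n.
\]
By \eqref{CS} and \eqref{st3},
$\langle G_nq,\xi_n\rangle^2\le(1+o(1))B_nF_n$. Hence $\Pcal(U_n)\to m$.
Moreover, Young's inequality gives
\[
\frac{m-\Pcal(U_n)}{\Fcal(U_n)}
\le\frac{1+o(1)}{1-\sigma}\cdot\frac{c_\gamma\eps_n^2B_n}{A_n}
+C_\sigma\eps_n^2.
\]
Let $n\to\infty$ and then $\sigma\to0$.

\medskip\noindent\textbf{Step 2: construction of test functions.}

Let $\Lambda_0>0$. Choose $\eps_n\to0$ and $y_n$ with
$\lambda_n:=c_\gamma\eps_n^2B_n/A_n\to\Lambda_0$. Then $A_n\to0$, which forces
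$\operatorname{dist}(y_n,Z)\to0$. So $|y_n|<R$ for large $n$. Since $w\ge c$
for $|x|\ge R$, \eqref{tail} gives $A_n\ge ce^{-4R/\eps_n}$. Take a cutoff
$0\le\chi_n\le1$ that equals $1$ for $|x|\le5R/\eps_n$, vanishes for
$|x|\ge6R/\eps_n$, and satisfies $|\nabla\chi_n|\le C\eps_n$. Then
\begin{equation}\label{cut}
\|(1-\chi_n)q\|_{H^1}\le Ce^{-5R/\eps_n}=o(A_n).
\end{equation}
Let $\psi_n=L_\perp^{-1}(G_nq)$, so that $\Qcal(\psi_n)=B_n$ and
$\|\psi_n\|_{H^1}^2\le CB_n$. Define
\[
\zeta_n=-\frac{A_n}{\sqrt{c_\gamma}B_n}\chi_n\psi_n,\qquad
\widetilde U_n=\nu_\gamma\chi_nq+\nu_\gamma^\perp\zeta_n,\qquad
\rho_n^2=\frac{A_n^2}{c_\gamma B_n}=\frac{\eps_n^2A_n}{\lambda_n}.
\]
We have $\|\zeta_n\|_{H^1}\le C\rho_n$, $\rho_n\ge cA_n$ and
$\rho_n^2=o(A_n)$. By \eqref{cut},
\[
\langle G_nq,\chi_n^2\psi_n\rangle=B_n+o(A_n\sqrt{B_n})=(1+o(1))B_n.
\]
Testing the equation for $\psi_n$ with $\chi_n^2\psi_n$, we find
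\[
\Qcal(\chi_n\psi_n)=\langle G_nq,\chi_n^2\psi_n\rangle
+\int|\nabla\chi_n|^2\psi_n^2=(1+o(1))B_n.
\]
Thus $\Qcal(\zeta_n)=(1+o(1))\rho_n^2$.

\medskip\noindent\textbf{Step 3: the energy of the test functions.}

Let $N_n=\|\widetilde U_n\|_2^2\to1$ and
$U_n=N_n^{-1/2}\eps_n^{-1}\widetilde U_n((\cdot-y_n)/\eps_n)$. This element of
$\Mcal$ is supported in $\{|x|\le7R\}$. By \eqref{Pdec} and \eqref{g},
\[
N_n\big(\Pcal(U_n)-m\big)\le A_n
-\frac{2A_n}{B_n}\langle G_nq,\chi_n^2\psi_n\rangle+C\rho_n^2
=-(1+o(1))A_n.
\]
Next, $\Fcal(U_n)=\eps_n^{-2}N_n^{-2}H(\widetilde U_n)$, where
\[
H(U):=\|U\|_2^2\|\nabla U\|_2^2-\frac{a^*}2\|U\|_4^4+\frac12\|g_U\|_2^2.
\]
The functional $H$ is a nonnegative continuous polynomial on $H^1$ that
vanishes at $\nu_\gamma q$, so $H'(\nu_\gamma q)=0$. Direct expansion gives
$H(\nu_\gamma q+\nu_\gamma^\perp\zeta)=\Qcal(\zeta)+O(\|\zeta\|_{H^1}^3)$ for
small $\zeta$. By \eqref{cut}, replacing $q$ by $\chi_nq$ is a perturbation of
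size $o(\rho_n)$, and it changes $H$ by $o(\rho_n^2)$. Hence
\[
\Fcal(U_n)=(1+o(1))\frac{\rho_n^2}{\eps_n^2}=(1+o(1))\frac{A_n}{\lambda_n}.
\]
So $\{U_n\}$ is concentrating, and its quotient is at least
$(1+o(1))\lambda_n$. Together with Step 1, this finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:general}}]
The quotient defining $\Lambda_*$ makes sense by \eqref{Fpos}. Testing with
$(f,0)$, where $f$ is supported near a zero of $V_1$, shows that
$\Lambda_*>0$. We use the following consequence of $V_i\to\infty$. If
$U_n\in\Mcal$ and both $\|\nabla U_n\|_2$ and $\Pcal(U_n)$ are bounded, then a
subsequence converges weakly in $H^1$ and strongly in $L^2\cap L^4$ to some
$U\in\Mcal$. Both $\Fcal$ and $\Pcal$ are lower semicontinuous along it.

$(i)$ Take $z\in Z$, multiply $\nu_\gamma q_{\eps,z}$ by a fixed cutoff equal
to $1$ near $z$, and normalize. As $\eps\to0$, \eqref{tail} gives
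$\Fcal\to0$ and $\Pcal\to m$. So $I(t)\le tm$.

If $t\le t_c$, then $\Fcal+t\Pcal\ge tm$ on $\Mcal$ by the definition of
$\Lambda_*$. By \eqref{Fpos}, equality holds exactly when $\Pcal(U)<m$ and the
quotient at $U$ equals $1/t$. This means that $t=t_c$ and $U$ attains
$\Lambda_*$.

If $t>t_c$, then $I(t)<tm$. Along a minimizing sequence $\Fcal$ is bounded and
$\limsup\Pcal<m$. By Proposition \ref{prop:level} no subsequence is
concentrating. So the gradients are bounded and $I(t)$ is attained.

$(ii)$ Proposition \ref{prop:level} gives $\Lambda_*\ge\Lambda_0$. Suppose that
$\Lambda_*>\Lambda_0$, and take a maximizing sequence. Since $m-\Pcal\le m$ and
$\Lambda_*>0$, the values $\Fcal(U_n)$ are bounded. By Proposition
\ref{prop:level}, so are the gradients. Pass to a subsequence with limit
$U\in\Mcal$ such that $\Fcal(U_n)\to F$ and $\Pcal(U_n)\to P$. Then
$\Pcal(U)\le P\le m$, and \eqref{Fpos} gives $F\ge\Fcal(U)>0$. Hence
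$\Lambda_*=(m-P)/F<\infty$ and $P<m$. The quotient at $U$ is at least
$(m-P)/F$, so $U$ attains $\Lambda_*$.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{cor}}]
Suppose that $\Lambda_0>0$, and take $\eps_n,y_n$ as in Step 2 above. We may
assume $y_n\to z\in Z$. Then $G_nq\to G(z)q$ in $L^2$, so $B_n\to JG(z)^2$. If
$\Delta W\ge k>0$ near $z$, then $w-\frac k4|\cdot-y_n|^2$ is subharmonic
there. For all $r$ below a fixed radius, the mean of $w$ over
$\{|x-y_n|=r\}$ is therefore at least $kr^2/4$. As $q$ is radial and $w\ge0$,
we get $\liminf A_n/\eps_n^2\ge k\vartheta/4$. Thus
\[
\Lambda_0\le\frac{4c_\gamma JG(z)^2}{k\vartheta}.
\]
This proves $(i)$, and letting $k\nearrow\Delta W(z)$ gives ``$\le$'' in
\eqref{L0C2}. (If $\Delta W(z)=0$, the right side of \eqref{L0C2} is infinite.)
Conversely, for any $z\in Z$, Taylor's formula and dominated convergence give
$A(\eps,z)/\eps^2\to\vartheta\Delta W(z)/4$ and $B(\eps,z)\to JG(z)^2$. This
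yields ``$\ge$''.
\end{proof}

\section{Proof of Theorem \ref{thm:exact}}\label{sec:exact}

In this section all constants are absolute, and $E_d:=\Fcal+\Pcal$ for
$V_1=|x|^2$, $V_2=|x-de_1|^2$. Here $m=c_\gamma d^2$.

For $0<a<a^*$ the infimum $e_0(a)$ is attained \cite{BaoCai,GS}, so $e_0$ is
strictly decreasing. By scaling,
$e_0(a)^2=4\inf_{\|f\|_2=1}D_a(f)\int|x|^2f^2$. Using \eqref{GN} and
Heisenberg's inequality $\|\nabla f\|_2\||x|f\|_2\ge\|f\|_2^2$ from below, and
$f=q$ from above, we get
\begin{equation}\label{e0}
2\sqrt{1-a/a^*}\le e_0(a)\le2\sqrt{\vartheta(1-a/a^*)}.
\end{equation}
The function $e_0^2$ is an infimum of affine functions, hence concave, and it
vanishes at $a^*$. Writing $\bar e:=e_0(a_1)$, we therefore have
\begin{equation}\label{conc}
e_0(\alpha)\ge\bar e\,\frac{\sqrt{a^*-\alpha}}{s_1},\qquad a_1\le\alpha\le a^*.
\end{equation}
Since $s_1\le s_2$, \eqref{e0} gives $\bar e\le Cs_1$ and
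$d_0^2=\bar eS^2/(s_1s_2)\le C$.

\begin{proposition}\label{prop:semi}
Let $s_1$ be sufficiently small and $d\ge d_0$. If $U\in\Mcal$ and
$E_d(U)\le\bar e$, then $u_1=0$ or $u_2=0$.
\end{proposition}

\begin{proof}
Suppose not. Write $|u_i|=\sqrt{\theta_i}f_i$ with $\|f_i\|_2=1$, and put
$p=\theta_1\theta_2>0$ and $\tau=\theta_1-\gamma$. Since $s_1$ is small and
$s_2<\sqrt{a^*}$, we may assume $S^2\le\frac43a_1$.

\medskip\noindent\textbf{Step 1: reduction to one-component energies.}

Let $\alpha$ be the larger eigenvalue of the matrix
\[
\begin{pmatrix}a_1\theta_1&\beta\sqrt p\\ \beta\sqrt p&a_2\theta_2\end{pmatrix}.
\]
Its determinant is $p(a_1a_2-\beta^2)=-a^*S^2p$, so the other eigenvalue is
$-a^*S^2p/\alpha$. Its characteristic polynomial takes the value
$a^*(s_1^2\theta_1+s_2^2\theta_2-S^2p)=a^*S^2\tau^2$ at $a^*$. Hence
\begin{equation}\label{alpha}
(a^*-\alpha)\Big(1+\frac{S^2p}\alpha\Big)=S^2\tau^2,
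\end{equation}
and in particular $\alpha\le a^*$. Define $\lambda>0$ by the two equivalent
formulas
\begin{equation}\label{lambda}
\lambda^2=\frac{\alpha-a_1\theta_1}{\beta\theta_2},\qquad
\lambda^{-2}=\frac{\alpha-a_2\theta_2}{\beta\theta_1}.
\end{equation}
Comparing coefficients, we find
\[
\Fcal(U)=\theta_1D_\alpha(f_1)+\theta_2D_\alpha(f_2)+pT,\qquad
T:=\frac\beta2\|\lambda f_1^2-\lambda^{-1}f_2^2\|_2^2.
\]
Let $X_i=\int xf_i^2$, $\sigma_i^2=\int|x-X_i|^2f_i^2$, $b=|X_1-X_2|$ and
$b'=\min\{b,d_0\}$. Then
\[
\Pcal(U)-\theta_1\sigma_1^2-\theta_2\sigma_2^2
=\theta_1|X_1|^2+\theta_2|X_2-de_1|^2\ge p(d-b)^2\ge p(d_0-b')^2.
\]
Put $\Ecal_i:=D_\alpha(f_i)+\sigma_i^2$. Then $\Ecal_i>0$,
$\Ecal_i\ge e_0(\alpha)$, and
\begin{equation}\label{main}
\theta_1\Ecal_1+\theta_2\Ecal_2+pT+p(d_0-b')^2\le\bar e.
\end{equation}
In particular $e_0(\alpha)\le\bar e$, so $\alpha\ge a_1$.

\medskip\noindent\textbf{Step 2: the inequality
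$\bar e-pd_0^2\le(1-p/3)\,e_0(\alpha)$.}

The left side equals $\bar e\,\tau(\theta_1+\gamma-1)/c_\gamma$. Since
$\gamma\ge1/2$, it is nonpositive for $1-\gamma\le\theta_1\le\gamma$. For all
other $\theta_1$ we have $|\theta_1+\gamma-1|\le\gamma-p\le\gamma(1-p)$, so
\[
\bar e-pd_0^2\le\frac{\bar e\,|\tau|}{1-\gamma}(1-p).
\]
On the other hand, \eqref{conc}, \eqref{alpha} and $S^2/\alpha\le4/3$ give
\[
e_0(\alpha)\ge\frac{\bar e\,|\tau|}{1-\gamma}\Big(1+\frac{4p}3\Big)^{-1/2}
\ge\frac{\bar e\,|\tau|}{1-\gamma}\Big(1-\frac{2p}3\Big).
\]
The claim follows from $(1-p/3)(1-2p/3)\ge1-p$.

Insert this inequality in \eqref{main}, use $\theta_i\ge p$, and divide by $p$.
We obtain
\[
\big(\Ecal_1-e_0(\alpha)\big)+\big(\Ecal_2-e_0(\alpha)\big)+T
+\tfrac13e_0(\alpha)\le2d_0b'.
\]
Thus $e_0(\alpha)\le6d_0b'$ and $\Ecal:=\Ecal_1+\Ecal_2+T\le12d_0b'$. Since
$d_0\le C$,
\begin{equation}\label{Eb}
0<\Ecal\le C\min\{b,1\}.
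\end{equation}

\medskip\noindent\textbf{Step 3: the two profiles are close.}

By \eqref{lambda},
\[
\beta\theta_2(\lambda^2-1)=s_1S\tau-(a^*-\alpha),\qquad
\beta\theta_1(\lambda^{-2}-1)=-s_2S\tau-(a^*-\alpha).
\]
By \eqref{alpha}, $S|\tau|\le C\sqrt{a^*-\alpha}\le Cs_1$. One of
$\theta_1,\theta_2$ is at least $1/2$, and $s_1$ is small, so
$|\lambda^{\pm1}-1|\le C\sqrt{a^*-\alpha}$. Since
$D_\alpha(f_i)=D(f_i)+\frac{a^*-\alpha}2\|f_i\|_4^4$, it follows that
\[
D(f_1)+D(f_2)+\|f_1^2-f_2^2\|_2^2\le C\Ecal.
\]
For an index with $\theta_i\ge1/2$, \eqref{main} gives $\sigma_i^2\le2\bar e$.
By Heisenberg's inequality, $\|\nabla f_i\|_2^2\ge1/(2\bar e)$. Lemma
\ref{lem:gap} now yields
\begin{equation}\label{close}
\|f_1-f_2\|_2^2\le C\bar e\,\Ecal.
\end{equation}

\medskip\noindent\textbf{Step 4: contradiction.}

By the Cauchy--Schwarz inequality,
\[
b=\Big|\int(x-X_1)(f_2^2-f_1^2)\Big|\le\|f_1-f_2\|_2\,(\sigma_1+\sigma_2+b).
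\]
By \eqref{Eb} and \eqref{close}, $\|f_1-f_2\|_2\le1/2$ for small $s_1$. Also
$\sigma_i^2\le\Ecal$. Hence $b\le C\sqrt{\bar e}\,\Ecal$, and \eqref{Eb} gives
$1\le C\sqrt{\bar e}\le C\sqrt{s_1}$. This is false for small $s_1$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:exact}}]
Among states with $u_2=0$ the minimal energy is $\bar e$. Among states with
$u_1=0$ it is $e_0(a_2)\ge\bar e$, with equality only if $a_1=a_2$.

$(i)$ For $d\ge d_0$, Proposition \ref{prop:semi} shows that $e_*(d)=\bar e$
and that the ground states are the ones listed. At $d=d_0$ the energy equals
$c_\gamma d_0^2=m$ and is attained. By Theorem \ref{thm:general}-$(i)$ and
Remark \ref{rem:scaling}, this happens only at the threshold. So $d_c=d_0$,
and $e_*(d)=c_\gamma d^2$ for $d<d_0$.

$(ii)$ Let $\phi=\pi^{-1/2}e^{-|x|^2/2}$. The state
$2^{-1/2}(\phi,\phi(\cdot-de_1))$ shows that
\[
e_*(d)\le2-\frac{\beta}{8\pi}e^{-d^2/2}.
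\]
We have $\beta\ge a^*$ and $d_0\le C$, and \eqref{e0} gives
$\bar e\ge2\sqrt{1-a_1/a^*}$. For small $a_1$ it follows that $e_*(d)<\bar e$
for all $d\le d_0$. So no ground state in this range has a vanishing
component. Finally, $e_*(d_0)<\bar e=c_\gamma d_0^2$ means that $d_c<d_0$.
\end{proof}

\section{Proof of Theorem \ref{thm:endpoint}}\label{sec:end}

By Remark \ref{rem:scaling} we may take $V_1=\omega_1|x|^2$ and
$V_2=\omega_2|x-e_1|^2$. Then $d_c=\Lambda_*^{-1/4}$, and we must decide
whether $\Lambda_*$ is attained. For $\theta\in[0,1]$ let
$\omega(\theta)=\theta\omega_1+(1-\theta)\omega_2$. Completing the square,
\[
W_\theta:=\theta V_1+(1-\theta)V_2=\ell(\theta)+\omega(\theta)|x-y_\theta|^2,
\]
where $\ell(\theta)=\omega_1\omega_2\theta(1-\theta)/\omega(\theta)$ and
$y_\theta=(1-\theta)\omega_2e_1/\omega(\theta)$. Thus $m=\ell(\gamma)$ and
$Z=\{y_\gamma\}$. Define
\[
\Psi(\theta):=\frac{\omega_1\omega_2}{\bar\omega}\cdot
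\frac{\omega_2(1-\gamma)(1-\theta)-\omega_1\gamma\theta}{\omega(\theta)^{3/2}}.
\]
Direct computation gives
\begin{equation}\label{Psi}
m-\ell(\theta)=(\gamma-\theta)\sqrt{\omega(\theta)}\,\Psi(\theta),\qquad
\Psi'(\theta)=\frac{\omega_1\omega_2}{\bar\omega}\cdot
\frac{\bar\omega\,\omega(\theta)-3\omega_1\omega_2}{2\omega(\theta)^{5/2}},
\end{equation}
and $(V_1-V_2)(y_\gamma)=\sqrt{\bar\omega}\,\Psi(\gamma)$. By \eqref{L0C2},
\begin{equation}\label{L0h}
\Lambda_0=\frac{c_\gamma J\,\Psi(\gamma)^2}{\vartheta}
=j\,\frac{a^*\Psi(\gamma)^2}{4\vartheta S^2},
\end{equation}
with $j$ as in Lemma \ref{lem:L}. The right side of \eqref{dc} is
$1/\Lambda_0$. The two inequalities in \eqref{cond} say that
$\Psi'(\gamma)>0$ and $\Psi(\gamma)>-\Psi(1)$. Note that
$\Psi(1)<0<\Psi(0)$.

\begin{lemma}\label{lem:test}
If some $\theta\in[0,1]$ satisfies $(\gamma-\theta)\Psi(\theta)>0$ and
$\Psi(\theta)^2>j\Psi(\gamma)^2$, then $\Lambda_*$ is attained.
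\end{lemma}

\begin{proof}
The state $\nu_\theta q_{\eps,y_\theta}$ has
$\Fcal=S^2(\theta-\gamma)^2/(a^*\eps^2)$ and
$\Pcal=\ell(\theta)+\vartheta\omega(\theta)\eps^2$. The choice
$\eps^2=(m-\ell(\theta))/(2\vartheta\omega(\theta))$ gives
$\Lambda_*\ge a^*\Psi(\theta)^2/(4\vartheta S^2)>\Lambda_0$. Now apply Theorem
\ref{thm:general}-$(ii)$.
\end{proof}

\begin{proposition}\label{prop:non}
Fix $\omega_1\le\omega_2$ and $\gamma$ satisfying \eqref{cond}. If $S$ is
sufficiently small, then $m-\Pcal(U)<\Lambda_0\Fcal(U)$ for all $U\in\Mcal$.
\end{proposition}

\begin{proof}
Constants in this proof depend only on $\omega_1,\omega_2,\gamma$. The
function $\omega(\theta)$ is nonincreasing and $\Psi'(\gamma)>0$. By
\eqref{Psi}, $\Psi'\ge c>0$ on $[0,\gamma]$, and $\Psi'$ changes sign at most
once on $[0,1]$. Hence $\min_{[\gamma,1]}\Psi=\Psi(1)>-\Psi(\gamma)$. It
follows that
\begin{equation}\label{red}
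\sgn(\gamma-\theta)\Psi(\theta)\le\Psi(\gamma)-c\,|\theta-\gamma|,
\qquad\theta\in[0,1]\setminus\{\gamma\}.
\end{equation}
Also $\Lambda_0\ge c/S^2$, by \eqref{L0h} and $j\ge1$. Suppose that
$0\le U\in\Mcal$ satisfies
\begin{equation}\label{hyp}
m-\Pcal(U)\ge\Lambda_0\Fcal(U).
\end{equation}

\medskip\noindent\textbf{Step 1: normalization.}

Put $\eps=\|\nabla U\|_2^{-1}$ and $F=\eps^2\Fcal(U)$. Heisenberg's inequality,
applied to each component, gives $\eps^2\le C\Pcal(U)\le C$. By \eqref{hyp},
\begin{equation}\label{Fsmall}
\sqrt F\le CS\eps\le CS.
\end{equation}
Choose $y$ so that $\widehat U=\eps U(y+\eps\,\cdot)$ has the form \eqref{dec},
with $\theta,\tau,\eta,\zeta,\xi$ as in Proposition \ref{prop:stab}. For small
$S$, \eqref{st1} shows that at least half of the mass of $U$ lies in
$\{|x-y|\le C\eps\}$. Since $\Pcal(U)\le m$, this gives $|y|\le C$.

\medskip\noindent\textbf{Step 2: the potential energy.}

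Use $\widehat u_i^{\,2}\ge2\phi_i\widehat u_i-\phi_i^2$, where
$(\phi_1,\phi_2)=\nu_\theta q$. This gives
\[
\Pcal(U)\ge\int W_\theta(y+\eps x)(q^2+2q\eta)
+2\sqrt{\theta(1-\theta)}\int(V_1-V_2)(y+\eps x)\,q\zeta.
\]
In the first integral we have
$2\langle q,\eta\rangle=-\|\eta\|_2^2-\|\zeta\|_2^2=O(F)$ and
\[
|y-y_\theta|^2+4\eps(y-y_\theta)\cdot\int xq\eta\ge-C\eps^2F.
\]
So this integral is at least
$\ell(\theta)+\vartheta\omega(\theta)\eps^2-C(F+\eps^2\sqrt F)$.

In the second integral, $(V_1-V_2)(y+\eps x)$ is a quadratic polynomial in $x$.
Its constant term contributes nothing, since $\langle q,\zeta\rangle=0$. Its
linear term sees only the odd part $\zeta_o(x)=\frac12(\zeta(x)-\zeta(-x))$. So
this integral is $O(\eps\|\zeta_o\|_2+\eps^2\sqrt F)$. With \eqref{hyp} we get
\begin{equation}\label{key}
m-\ell(\theta)\ge\vartheta\omega(\theta)\eps^2+\frac{\Lambda_0F}{\eps^2}
-C\big(F+\eps^2\sqrt F+\eps\|\zeta_o\|_2\big).
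\end{equation}
By \eqref{st1} and \eqref{Fsmall}, the last term is $O(S\eps^2)$. The left side
is at most $C|\tau|$. For small $S$ we conclude that $\tau\ne0$ and
\begin{equation}\label{sizes}
\eps^2+\frac{\Lambda_0F}{\eps^2}\le C|\tau|,\qquad\text{hence}\qquad
\sqrt F\le CS|\tau|.
\end{equation}

\medskip\noindent\textbf{Step 3: contradiction.}

The even and odd parts of $\xi$ are orthogonal for $\Qcal$. The odd part is
$\zeta_o$, which is orthogonal to $q$, and
$\langle q,\xi\rangle=\tau/(2\sqrt{c_\gamma})$. Apply \eqref{CS} to the even
part and the spectral gap of $L_-$ to the odd part. By \eqref{st3},
\[
F\ge\frac{\tau^2}{4c_\gamma J}+c\|\zeta_o\|_2^2-CF^{3/2}.
\]
We insert this in the second term on the right of \eqref{key}. By
\eqref{sizes}, each of $F$, $\eps^2\sqrt F$ and $\Lambda_0F^{3/2}/\eps^2$ is at
most $CS\tau^2$. Moreover,
\[
C\eps\|\zeta_o\|_2-\frac{c\Lambda_0}{\eps^2}\|\zeta_o\|_2^2
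\le\frac{C\eps^4}{\Lambda_0}\le CS^2\tau^2.
\]
Using \eqref{L0h} and the arithmetic--geometric mean inequality, we obtain
\[
m-\ell(\theta)\ge\vartheta\omega(\theta)\eps^2
+\frac{\Psi(\gamma)^2\tau^2}{4\vartheta\eps^2}-CS\tau^2
\ge|\tau|\sqrt{\omega(\theta)}\,\Psi(\gamma)-CS\tau^2.
\]
By \eqref{Psi} this says that
$\sgn(\gamma-\theta)\Psi(\theta)\ge\Psi(\gamma)-CS|\tau|$. For small $S$ it
contradicts \eqref{red}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:endpoint}}]
$(i)$ Exchanging the two components changes the sign of $\Psi(\gamma)$, so we
may assume $\Psi(\gamma)\ge0$. We apply Lemma \ref{lem:test} with $\theta=0$.
The case $\Psi(\gamma)=0$ is immediate. Otherwise put
$r=\omega_1/\omega_2\ge2/3$ and $k=s_2/s_1$. Then $rk^2<1$ and
\[
\frac{\Psi(0)^2}{\Psi(\gamma)^2}=\frac{(1+rk)^3}{(1+k)(1-rk^2)^2}
\ge h(k):=\frac{(1+\frac23k)^3}{(1+k)(1-\frac23k^2)^2}.
\]
The function $h$ is increasing on $[0,\sqrt{3/2})$. If $k\ge3/4$, then
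$h(k)\ge h(3/4)=864/175>4>j$. If $k<3/4$, then
\[
\big(1+\tfrac23k\big)^3(1-k)-(1+k)\big(1-\tfrac23k^2\big)^2
=\tfrac2{27}k^2(9+4k-10k^2-6k^3)>0.
\]
Since $s_1s_2/a^*<k$, Lemma \ref{lem:L} gives $h(k)>(1-k)^{-1}>j$. In both
cases $\Lambda_*$ is attained.

$(ii)$ Under \eqref{cond}, Proposition \ref{prop:non} and Theorem
\ref{thm:general}-$(ii)$ show that $\Lambda_*=\Lambda_0$ and that the supremum
is not attained. So there is no ground state at $d_c$, and \eqref{dc} holds.

Now let one inequality in \eqref{cond} be strictly reversed. By Lemma
\ref{lem:L}, $j\to1$ as $S\to0$. In view of Lemma \ref{lem:test}, it is enough
to find $\theta$ with $(\gamma-\theta)\Psi(\theta)>0$ and
$|\Psi(\theta)|>|\Psi(\gamma)|$.

If $\Psi(\gamma)<-\Psi(1)$, take $\theta=1$. This works when
$\Psi(\gamma)\ge0$. It also works when $\Psi(\gamma)<0$, because $-\Psi$ is then
strictly increasing on $[\gamma,1]$ by its definition. In the remaining case
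$\Psi(\gamma)\ge-\Psi(1)>0$ and $\Psi'(\gamma)<0$, and any $\theta$ slightly
smaller than $\gamma$ works.
\end{proof}

\end{document}
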